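\documentclass[a4paper,notitlepage]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{define}{Definition}[section]

\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\newcommand{\Z}{\ensuremath{\mathbb{Z}}}
\newcommand{\C}{\ensuremath{\mathbb{C}}}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\re}{Re}

\title{Striped configurations and failure of the triangular lattice
in planar zero packing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The planar zero packing problem asks how well $|f(z)|^\beta e^{-|z|^2}$, with
$f$ a polynomial, can approximate the constant $1$ in mean square. Hedenmalm
conjectured that for every $\beta>0$ the smallest error $\rho_\beta$ is obtained
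by placing the zeros on the equilateral triangular lattice. We disprove this
for all large $\beta$, and show that no fixed periodic configuration is optimal
for arbitrarily large $\beta$. We also determine the order of magnitude of the
optimum: $1-\rho_\beta$ lies between two constant multiples of
$(\beta\log\beta)^{-1/2}$, whereas the triangular lattice gives
$(8+o(1))/\beta$.
\end{abstract}

\section{{\large Introduction}}
A classical question in the theory of vortex lattices is how close to constant
the modulus of a wave function in the lowest Landau level can be. Such a
modulus has the form $|f(z)|e^{-|z|^2}$ with $f$ entire, and the question is
where the zeros of $f$ should be placed. Hedenmalm \cite{Hed} calls this
\emph{geometric zero packing}, and for an exponent $\beta>0$ he introduces the
minimal discrepancy density
\begin{equation}
\label{rho}
\rho_\beta=\liminf_{T\to\infty}\ \inf_f\ \frac{1}{\pi T^2}
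\int_{|z|<T}\left(|f(z)|^\beta e^{-|z|^2}-1\right)^2dA(z),
\end{equation}
where $f$ runs over the polynomials and $dA$ is Lebesgue measure. The case
$\beta=2$ is Abrikosov's problem from superconductivity \cite{Abr}. The case
$\beta=1$ is the flat analogue of a hyperbolic problem which in \cite{Hed} is
used to bound the asymptotic variance of Bloch functions; see also Wennman
\cite{Wen}. For $\beta=2$ the equilateral triangular lattice is known to be the
best of all lattices (cf.\ \cite{NV,ABN}). Extending the prediction for that
case, Hedenmalm conjectured in \cite{Hed}, under Abrikosov's name, that the
triangular lattice is optimal among all configurations for every $\beta>0$.

In this paper we show that the conjecture is false. When $\beta$ is large, the
function $|f|^\beta e^{-|z|^2}$ is negligible except close to its largest
values. For the triangular lattice these are taken at isolated points. It is
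better to have them along curves, and this can nearly be arranged by collecting
the zeros in dense and widely separated rows. Such stripes give
(Theorem~\ref{stripes})
$$1-\rho_\beta\ge\frac{2\sqrt{\pi}+o(1)}{\sqrt{\beta\log\beta}}
\qquad(\beta\to\infty),$$
while the conjectured value of $1-\rho_\beta$ is $(8+o(1))/\beta$
(Theorem~\ref{triangular}). The conjecture cannot be repaired by choosing some
other lattice. By Corollary~\ref{false}, every fixed periodic configuration
fails to be optimal from some $\beta$ onwards.

It is then natural to ask whether a curved or non-periodic arrangement could do
much better than the stripes. Most of the paper is spent on showing that it
cannot. In Theorem~\ref{main} we prove that
$$\frac{1}{\sqrt{\beta\log\beta}}\ll 1-\rho_\beta
\ll\frac{1}{\sqrt{\beta\log\beta}}$$
for large $\beta$. To our knowledge the order of $1-\rho_\beta$ was not known
before. The delicate part of the upper bound is the logarithm, which measures
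the cost of making a ridge almost level when the zeros are discrete. Along such
a ridge a certain anti-holomorphic map almost fixes every point, so that its
second iterate is a rational map very close to the identity. We show that if
this map moves quickly away from the identity, then its translates have many
attracting fixed points. Their number is limited by a theorem of Fatou. The
outcome is an area estimate for the set where a rational function is close to
$\bar z$ (Theorem~\ref{rational}).

Our results concern large exponents only. We do not compute the first $\beta$ at
which the triangular lattice fails, and we claim nothing about $\beta=1$ or
$\beta=2$.

\section{{\large Acknowledgments}}
Several ideas are borrowed. The use of Fatou's theorem to count the solutions
of $\overline{S(z)}=z$ is due to Khavinson and \'Swi\k{a}tek \cite{KS} for
polynomials $S$ and to Khavinson and Neumann \cite{KN} for rational functions.
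Bergweiler and Eremenko \cite{BE} applied it to the Green function of a torus.
Lemma~\ref{rescale} is proved by the rescaling method of Zalcman \cite{Zal}.
The first step in the proof of Theorem~\ref{periodic} is the standard argument
showing that only lines and circles have globally meromorphic Schwarz functions
(cf.\ \cite{Dav}). The theta series in Definition~\ref{theta} are the usual
lattice states, and what matters here is how their shape depends on $\beta$.

\section{{\large Short description of the problem}}
We write $D(a,r)$ for the open disc with center $a$ and radius $r$, and
$D_r=D(0,r)$. Integrals are taken with respect to $dA$ unless something else is
indicated. To an entire function $f\not\equiv0$ we associate
$$U(z)=\log|f(z)|-|z|^2,\qquad
p(z)=\frac{U_x+iU_y}{2}=\overline{\left(\frac{f'(z)}{2f(z)}\right)}-z.$$
Away from the zeros of $f$ we have $\Delta U=-4$. Replacing $z$ by
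$\sqrt\beta z$ in (\ref{rho}) we obtain
\begin{equation}
\label{gain}
1-\rho_\beta=\limsup_{T\to\infty}\ \sup_f\ \frac{1}{\pi T^2}
\int_{D_T}\left(2e^{\beta U}-e^{2\beta U}\right).
\end{equation}
By Taylor approximation the supremum is unchanged if $f$ runs over all entire
functions. The origin plays no special role, since the entire function
\begin{equation}
\label{translate}
f_a(\zeta)=f(a+\zeta)e^{-2\bar a\zeta-|a|^2}
\end{equation}
satisfies $U(a+\zeta)=\log|f_a(\zeta)|-|\zeta|^2$ and
$f_a'(0)/f_a(0)=2\overline{p(a)}$.

\begin{define}
An entire function $f\not\equiv0$ is a \emph{periodic configuration} if $e^U$
is invariant under a lattice. With $\langle\cdot\rangle$ denoting the mean over
a period cell, we then put
$$\delta_\beta(f)=\frac{\langle e^{\beta U}\rangle^2}
{\langle e^{2\beta U}\rangle}
=\max_{c>0}\left\langle 2ce^{\beta U}-c^2e^{2\beta U}\right\rangle.$$
\end{define}

Multiplying $f$ by a suitable constant in (\ref{gain}) gives
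\begin{equation}
\label{trial}
1-\rho_\beta\ge\delta_\beta(f).
\end{equation}
The distribution $\Delta U$ has mean zero, so the zeros of a periodic
configuration have density $2/\pi$. They determine $U$ up to an additive
constant. Let $f_\triangle$ be a periodic configuration whose zeros are simple
and form an equilateral triangular lattice. The conjecture is the statement
that $1-\rho_\beta=\delta_\beta(f_\triangle)$ for all $\beta>0$.

\section{{\large Striped configurations}}
\begin{define}
\label{theta}
For $H>0$ we let
$$\theta_H(z)=e^{z^2}\sum_{m\in\Z}i^{m^2}e^{-2m^2H^2-4imHz}.$$
\end{define}

For $f=\theta_H$ and $z=x+iy$ we have
\begin{equation}
\label{comb}
e^{U(z)}=\left|\sum_{m\in\Z}i^{m^2}e^{-2(y-mH)^2}e^{-4imHx}\right|.
\end{equation}
This has the period $\pi/(2H)$, and the substitution $m\mapsto m+1$ shows that
it also has the period $\pi/(4H)+iH$. Hence $\theta_H$ is a periodic
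configuration with period cell $0\le x<\pi/(2H)$, $|y|\le H/2$. The cell has
area $\pi/2$ and contains one zero.

\begin{remark*}
The zeros form a triangular lattice when $H^2=\sqrt3\pi/4$. For large $H$ they
lie on horizontal rows at distance $H$ from each other.
\end{remark*}

\begin{thm}
\label{stripes}
Let $4H^2=\log\beta+2\log\log\beta$. Then, as $\beta\to\infty$,
$$1-\rho_\beta\ge\delta_\beta(\theta_H)
=\frac{2\sqrt\pi+o(1)}{\sqrt{\beta\log\beta}}.$$
\end{thm}
\begin{proof}
Put $q=e^{-2H^2}=\beta^{-1/2}/\log\beta$ and let $|y|\le H/2$. After the factor
$e^{-2y^2}$ has been taken out of (\ref{comb}), the term with index $m$ has
modulus at most $q^{m^2-|m|}$. With $w=4Hy-4iHx$ this gives
$$e^U=e^{-2y^2}\left|1+2iq\cosh w+O(q^2)\right|.$$
Moreover,
$$|1+2iq\cosh w|^2=1+4q\sinh(4Hy)\sin(4Hx)+4q^2|\cosh w|^2.$$
For $|y|\le1/H$ we therefore have $U=-2y^2+O(qH|y|+q^2)$. Since
$\sqrt\beta qH\to0$, it follows that
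$$\beta U=-2\beta y^2+o\left(1+\sqrt\beta|y|\right)$$
uniformly in this range. For $1/H\le|y|\le H/2$ and large $\beta$ we have
instead
$$e^U\le e^{-2y^2}+e^{-2(H-|y|)^2}+O(q)\le e^{-2/H^2}+e^{-H^2/2}+O(q)
\le1-H^{-2},$$
so that $e^{\beta U}\le e^{-\beta/H^2}$ is smaller than any negative power of
$\beta$. Dominated convergence in the variable $\sqrt\beta y$ now yields
$$\langle e^{k\beta U}\rangle=\frac{1+o(1)}{H}\sqrt{\frac{\pi}{2k\beta}}
\qquad(k=1,2).$$
Thus $\delta_\beta(\theta_H)=(1+o(1))\sqrt{\pi/\beta}/H$, and the theorem
follows from (\ref{trial}).
\end{proof}

\section{{\large Fixed periodic configurations}}
The spacing $H$ above grows with $\beta$. We now show what happens if the
configuration is kept fixed.

\begin{thm}
\label{periodic}
For every periodic configuration $f$ there are an integer $k\ge1$ and a
constant $C>0$ such that
$\delta_\beta(f)=(C+o(1))\beta^{-\frac12-\frac1{2k}}$ as $\beta\to\infty$.
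\end{thm}
\begin{proof}
We first show that $U$ has finitely many critical points in a period cell. Let
$Z$ be the zero set of $f$, and put $S=f'/(2f)$ and
$S^*(w)=\overline{S(\bar w)}$. A critical point satisfies $S(z)=\bar z$, and
hence $S^*(S(z))=z$. Critical points cannot accumulate at $Z$, where $S$ has
poles. If they accumulated elsewhere, then $S^*\circ S$, which is meromorphic
on the connected set $\C\setminus Z$, would be the identity, and $S$ would be
injective there. This is impossible, because $S$ has more than one pole and
takes all large values near each of them.

Normalize $f$ so that $\max U=0$. At a point where the maximum is attained, the
Hessian of $U$ has trace $-4$ and thus a negative eigenvalue. By the splitting
lemma there are local real analytic coordinates $(u,v)$, centered at this
point, in which $U=-u^2-h(v)$. The maximum is isolated, so
$h(v)=cv^{2k}+O(|v|^{2k+1})$ for some $c>0$ and $k\ge1$. By Laplace's method
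the integral of $e^{\beta U}$ over a small neighborhood of the point is
asymptotic to a positive multiple of $\beta^{-1/2-1/(2k)}$. Outside these
finitely many neighborhoods the integrand is exponentially small. The same
asymptotic form therefore holds for $\langle e^{\beta U}\rangle$, with the
largest $k$ that occurs, and we apply it to $\beta$ and to $2\beta$.
\end{proof}

\begin{cor}
\label{false}
For every periodic configuration $f$ we have
$\delta_\beta(f)/(1-\rho_\beta)\to0$ as $\beta\to\infty$. In particular, the
triangular lattice fails to be optimal for all sufficiently large $\beta$.
\end{cor}
\begin{proof}
Compare Theorem~\ref{periodic} with Theorem~\ref{stripes}.
\end{proof}

For the triangular lattice we can be more precise. We use the theorem of Lin
and Wang \cite{LW} that the Green function of a flat two-dimensional torus has
at most five critical points.

\begin{thm}
\label{triangular}
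We have $\delta_\beta(f_\triangle)=(8+o(1))/\beta$ as $\beta\to\infty$.
\end{thm}
\begin{proof}
Up to an additive constant, $U$ is a multiple of the Green function of the
triangular torus of area $\pi/2$. By symmetry the three half periods and the
centers of the two triangles are critical points, so there are no others. At
the two centers the threefold symmetry forces the Hessian to be $-2I$. The half
periods are permuted cyclically by a rotation. They are not local maxima, since
otherwise the gradient would have index $1$ at all five critical points and at
the zero, contrary to the Poincar\'e--Hopf theorem. The maximum is thus
attained exactly at the two centers, which are interchanged by a symmetry. If
$\max U=0$, Laplace's method gives
$\langle e^{\beta U}\rangle=(1+o(1))\frac2\pi\cdot\frac{2\pi}{\beta}$, and the
claim follows.
\end{proof}

\section{{\large Rational functions close to $\bar z$}}
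To bound (\ref{gain}) from above we must estimate the area of the set where $p$
is small. In this section we do so with $f'/(2f)$ replaced by an arbitrary
rational function. Apart from Koebe's distortion and one-quarter theorems we
need two known results. The first can be found in \cite{Mil} and the second in
\cite{KN}.

\begin{thm}[Fatou]
\label{fatou}
The basin of an attracting fixed point of a rational map of degree at least two
contains a critical point, and hence a critical value. Here attracting means
that the multiplier has modulus less than $1$.
\end{thm}

\begin{thm}[Khavinson and Neumann]
\label{lens}
If $S$ is a rational function of degree $n\ge2$, then the equation
$\overline{S(z)}=z$ has at most $5n-5$ solutions in $\C$.
\end{thm}

We start with a lemma which says that a holomorphic function cannot bend
quickly unless its derivative often points to the left.

\begin{lemma}
\label{rescale}
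There are absolute constants $\eta,C>0$ with the following property. If $G$ is
holomorphic in $D_1$ and
\begin{equation}
\label{energy}
\int_{\{\re G'<-|G'|/2\}}\frac{|G'|^2}{1+|G|^2}\le\eta,
\end{equation}
then $|G''(0)|\le C\left(1+|G(0)|+|G'(0)|\right)$.
\end{lemma}
\begin{proof}
Let $\kappa(z)$ be the nonnegative root of
$$\kappa^2(1+|G(z)|)+\kappa|G'(z)|=|G''(z)|.$$
It is continuous in $z$, and it is enough to bound $\kappa(0)$. If this cannot
be done, then there are functions $G_j$ for which the integral in
(\ref{energy}) tends to $0$ while $\kappa_j(0)\to\infty$. Let $M_j$ be the
maximum of $(1/2-|z|)\kappa_j(z)$ on $|z|\le1/2$, attained at $z_j$. Then
$M_j\to\infty$. Put $t_j=1/\kappa_j(z_j)$. On the disc
$|z-z_j|\le M_jt_j/2=(1/2-|z_j|)/2$ we have $\kappa_j\le2/t_j$. Now define
$$b_j=t_j^2|G_j''(z_j)|=1+|G_j(z_j)|+t_j|G_j'(z_j)|,\qquad
K_j(\zeta)=\frac{G_j(z_j+t_j\zeta)}{b_j}.$$
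Then $b_j\ge1$, $|K_j(0)|\le1$, $|K_j'(0)|\le1$, $|K_j''(0)|=1$ and
$$|K_j''|\le4(1+|K_j|)+2|K_j'|\qquad\text{for }|\zeta|\le M_j/2.$$
By Gronwall's inequality along rays, the $K_j$ are locally uniformly bounded. A
subsequence converges to an entire function $K$ with $|K''(0)|=1$. Since $K'$
is not constant it has dense range, and there is a closed disc on which
$\re K'<-|K'|/2$. For large $j$ in the subsequence the same holds for $K_j$.
The integral in (\ref{energy}) is then at least the integral over this disc of
$$\frac{|K_j'|^2}{b_j^{-2}+|K_j|^2}\ge\frac{|K_j'|^2}{1+|K_j|^2},$$
which is bounded away from zero. This is a contradiction.
\end{proof}

For the rest of the section we fix a rational function $S$ of degree $n\ge2$
and a number $0<s<1/e$, and we write $\lambda=\log(1/s)$.

\begin{define}
Let $\sigma(z)=\overline{S(z)}$ and $S^*(w)=\overline{S(\bar w)}$, and put
$$g=\sigma\circ\sigma=S^*\circ S,\qquad F(z)=g(z)-z.$$
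Let $V$ consist of the points of $\C$ which are poles of $S$, critical values
of $g$, or equal to $g(\infty)$. We put
$d(z)=\min(1,\operatorname{dist}(z,V))$.
\end{define}

\begin{remark*}
The rational map $g$ has degree $n^2$, but it has at most $4n$ critical values.
Indeed, each of them is a critical value of $S^*$ or the image under $S^*$ of a
critical value of $S$. In particular $\#V\le6n$.
\end{remark*}

\begin{lemma}
\label{koebe}
There is an absolute constant $0<c_1\le1/2$ such that if $a\notin V$,
$|F(a)|\le d(a)/4$ and $|F'(a)|\le1/4$, then $g$ and $S$ are holomorphic and
injective in $D(a,c_1d(a))$, and $|F'|\le1/2$ there.
\end{lemma}
\begin{proof}
The disc $D(g(a),d(a)/2)$ does not meet $V$. It therefore carries a holomorphic
and injective branch $h$ of $g^{-1}$ with $h(g(a))=a$, and
$|h'(g(a))|\ge4/5$. By Koebe distortion there is an absolute $0<\tau<1/2$ such
that $|h'(g(a))/h'(w)-1|\le1/5$ for $|w-g(a)|<\tau d(a)$. By the one-quarter
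theorem the image of this smaller disc contains $D(a,\tau d(a)/5)$. On the
latter disc $|g'-g'(a)|\le|g'(a)|/5\le1/4$, so $|F'|\le1/2$. This makes $g$
injective there, and hence also $S$, which has no pole in $D(a,d(a))$. We take
$c_1=\tau/5$.
\end{proof}

\begin{define}
Let $\mu$ be the measure with density $|F'|^2/(s^2+|F|^2)$ on the set where
$|g'|<1$ and $|F|<1$, and with density $0$ elsewhere. With $\eta$ as in
Lemma~\ref{rescale}, let
$$r(z)=\sup\{0\le t\le d(z);\ \mu(D(z,t))\le\eta\},\qquad
W=\frac{s+|F|}{r}+|F'|.$$
\end{define}

\begin{lemma}
\label{mass}
We have $\mu(\C)\ll n\lambda$.
\end{lemma}
\begin{proof}
A point with $F(z)=c$ and $|g'(z)|<1$ is an attracting fixed point of $g-c$.
This map has at most $4n$ critical values, and different fixed points have
disjoint basins. By Theorem~\ref{fatou} there are at most $4n$ such points for
each $c$. The change of variables $c=F(z)$ gives
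$$\mu(\C)\le4n\int_{|c|<1}\frac{dA(c)}{s^2+|c|^2}=4\pi n\log(1+s^{-2}).$$
\end{proof}

The function $r$ is $1$-Lipschitz, and since $\mu$ is finite and has no atoms,
$r$ vanishes only on $V$. Thus $W$ is locally Lipschitz except at $V$ and at
the poles of $g$. It tends to infinity at these points, and we give it the
value $\infty$ there.

\begin{lemma}
\label{gradient}
Almost everywhere on the set $\{W<1/4\}$ we have $|\nabla W|\ll W/r$.
Moreover, $\sigma$ is injective on the set $\{W<c_1/2\}$.
\end{lemma}
\begin{proof}
Let $W(z)<1/4$ and write $r=r(z)$. Lemma~\ref{koebe} applies at $z$, so
$|F'|\le1/2$ and $|F|\le r/2<1$ in $D(z,c_1r)$. At a point of this disc where
$\re F'<-|F'|/2$ we have
$$|g'|^2=|1+F'|^2<1-|F'|+|F'|^2<1.$$
For $G(\zeta)=F(z+c_1r\zeta)/s$, the integral in (\ref{energy}) is
consequently at most $\mu(D(z,c_1r))\le\eta$. Lemma~\ref{rescale} gives
$r^2|F''(z)|\ll s+|F(z)|+r|F'(z)|=rW(z)$. Hence, almost everywhere,
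$$|\nabla W|\le\frac{|F'|}{r}+\frac{s+|F|}{r^2}+|F''|\ll\frac Wr.$$

Next suppose that $W<c_1/2$ at $z_1$ and $z_2$, that $\sigma(z_1)=\sigma(z_2)$
and that $r(z_1)\ge r(z_2)$. Then $g(z_1)=g(z_2)$, so
$|z_1-z_2|\le|F(z_1)|+|F(z_2)|<c_1d(z_1)$. By Lemma~\ref{koebe} we get
$z_1=z_2$.
\end{proof}

\begin{thm}
\label{rational}
For every $B\ge1$ there are $s_0,C>0$ such that the following holds. Let
$0<s\le s_0$ and $R\ge1/s$, and let $S$ be rational of degree $n$ with
$2\le n\le BR^2$. Let $E$ be the set of $z\in D_R$ such that
$|S(z)-\bar z|\le s$ and such that $S$ is holomorphic with $|S'|\le B$ in
$D(z,1/B)$. Then
$$\area(E)\le\frac{CsR^2}{\sqrt{\log(1/s)}}.$$
\end{thm}
\begin{proof}
Implied constants may depend on $B$, and $s$ is assumed to be small. We write
$p(z)=\sigma(z)-z$. Away from the poles of $S$ this map is harmonic, its
Jacobian is $J=1-|S'|^2$, and
$|\nabla p|^2=|p_x|^2+|p_y|^2=2(1+|S'|^2)$.

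We first show that $W$ is small on most of $E$. Let $E_1$ be the part of $E$
where $|J|>s^{1/2}$. By Theorem~\ref{lens}, applied to $S-\bar c$, the map $p$
takes each value $c$ at most $5n$ times. Since $|p|\le s$ on $E$,
$$\area(E_1)\le s^{-1/2}\int_{E_1}|J|\le5\pi ns^{3/2}.$$
Let $E_2$ be the part of $E$ where $r<s^{2/3}$. For $z\in E_2$ the disc
$D(z,s^{2/3})$ either meets $V$ or has $\mu$-measure larger than $\eta$.
Fubini's theorem and Lemma~\ref{mass} give
$$\area(E_2)\le\pi s^{4/3}\left(\#V+\mu(\C)/\eta\right)\ll n\lambda s^{4/3}.$$
Both bounds are admissible, and it remains to treat
$E_0=E\setminus(E_1\cup E_2)$. For $z\in E$ we have $|\sigma(z)-z|\le s$, and
$|S''|\ll1$ in $D(z,1/(2B))$ by Cauchy's estimate. Therefore
$$|F(z)|\le(B+1)s,\qquad
g'(z)=\overline{S'(\sigma(z))}\,S'(z)=|S'(z)|^2+O(s).$$
It follows that $W\ll s^{1/3}$ on $E_0$, and so
\begin{equation}
\label{start}
W\le s^{1/4}\quad\text{on }E_0.
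\end{equation}

We next prove two estimates on the open set
$$\Omega=\left\{z;\ W(z)<s^{1/8},\ |z|<3R,\ |\sigma(z)|<3R\right\}.$$
Note that $d\ge r>s$ on $\Omega$. By Lemma~\ref{gradient} the map $\sigma$ is
injective on $\Omega$, which gives the first estimate:
\begin{equation}
\label{first}
\int_\Omega|\nabla p|^2=2\area(\Omega)+2\area(\sigma(\Omega))\le36\pi R^2.
\end{equation}
The second one is
\begin{equation}
\label{second}
\int_\Omega\frac{|\nabla p|}{r}\ll R^2\sqrt\lambda.
\end{equation}
To prove it, let $c_2=c_1/2\le1/4$. By Vitali's covering lemma there are points
$a_j\in\Omega$ such that, with $d_j=d(a_j)$, the discs $D(a_j,c_2d_j/5)$ are
disjoint and the sets $A_j=\Omega\cap D(a_j,c_2d_j)$ cover $\Omega$. If
$z\in D(a_j,d_j/2)$ then $2d(z)/3\le d_j\le2d(z)$. A comparison of areas shows
that the discs $D(a_j,d_j/2)$ have bounded overlap. The number of indices $j$
is
$$\ll\int_{\{|z|<3R+1,\ d(z)\ge s/2\}}d^{-2}
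\le\pi(3R+1)^2+2\pi\,\#V\log(2/s)\ll R^2\lambda.$$
Together with Lemma~\ref{mass} this shows that the numbers
$N_j=1+\mu(D(a_j,d_j/2))/\eta$ satisfy $\sum_jN_j\ll R^2\lambda$.

For every $t>0$ we have
$$\area\{z\in A_j;\ r(z)<t\}\le\pi N_jt^2.$$
This is trivial if $t\ge c_2d_j$. If $t<c_2d_j$, then every point $z$ of the
set has $d(z)>t$, so that $\mu(D(z,t))>\eta$. Since
$D(z,t)\subset D(a_j,d_j/2)$, the bound follows from Fubini's theorem.
Consequently
$$\int_{A_j}\frac1r\le\int_0^\infty\min\left(\area(A_j),\pi N_ju^{-2}\right)du
=2\sqrt{\pi N_j\area(A_j)}.$$
By Lemma~\ref{koebe}, $S$ is holomorphic and injective in $D(a_j,2c_2d_j)$.
Koebe distortion shows that $|\nabla p|$ varies by at most an absolute factor
on $A_j$, and hence
$$\int_{A_j}\frac{|\nabla p|}{r}\ll
\left(N_j\int_{A_j}|\nabla p|^2\right)^{1/2}.$$
We sum over $j$ and use the Cauchy--Schwarz inequality, the bounded overlap and
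(\ref{first}). This proves (\ref{second}).

Finally we consider $Q=(|p|^2+s^2)^{1/2}$. As $p$ is harmonic we have
$Q\Delta Q+|\nabla Q|^2=|\nabla p|^2$, and also
$|\nabla Q|\le|p||\nabla p|/Q\le|\nabla p|$. Thus
$$\Delta Q\ge\frac{s^2|\nabla p|^2}{Q^3}\ge\frac{2s^2}{Q^3}.$$
In particular $\Delta Q\ge0$, and $\Delta Q\ge1/(\sqrt2s)$ on $E$. Let $\psi$
equal $1$ where $W\le s^{1/4}$, equal $0$ where $W\ge s^{1/8}$, and be an
affine function of $\log W$ in between. By Lemma~\ref{gradient} we have
$|\nabla\psi|\ll1/(\lambda r)$ almost everywhere. Let $0\le\varphi\le1$ be a
$1/R$-Lipschitz function which is $1$ on $D_{2R}$ and $0$ outside $D_{3R}$, and
put
$$\Theta(z)=\psi(z)\varphi(z)\varphi(\sigma(z)).$$
This function is Lipschitz and vanishes outside $\Omega$, so its support is
compact and avoids the poles of $S$. By (\ref{start}) it equals $1$ on $E_0$.
Integration by parts, followed by (\ref{first}) and (\ref{second}), gives
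\begin{align*}
\frac{\area(E_0)}{\sqrt2s}&\le\int\Theta\,\Delta Q
\le\int_\Omega|\nabla\Theta||\nabla p|\\
&\ll\frac1\lambda\int_\Omega\frac{|\nabla p|}{r}
+\frac1R\int_\Omega|\nabla p|^2
\ll\frac{R^2}{\sqrt\lambda}+R.
\end{align*}
Since $R\ge1/s\ge\sqrt\lambda$, the theorem follows.
\end{proof}

\section{{\large Discrepancy of general configurations}}
We now return to an entire function $f$ and the functions $U$ and $p$ associated
with it. There is no bound on the degree of $f$ in (\ref{gain}), but such a
bound can be recovered locally. From here on all implied constants are
absolute.

\begin{lemma}
\label{local}
Let $s>0$ be sufficiently small, let $R\ge1/s$, and assume that $U\le1$ in
$D(a,4R)$. Then
$$\area\left\{z\in D(a,R);\ U(z)\ge-1,\ |p(z)|\le s\right\}
\ll\frac{sR^2}{\sqrt{\log(1/s)}}.$$
\end{lemma}
\begin{proof}
By (\ref{translate}) we may assume that $a=0$. The $k$th Taylor coefficient of
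$f$ has modulus at most $e^{1+16R^2}(4R)^{-k}$. With $n=\lceil30R^2\rceil$, the
Taylor polynomial of order $n$ differs from $f$ by at most
$e^{1+16R^2}2^{-n}\le e^{1-4R^2}$ in $D_{2R}$. A small perturbation gives a
polynomial $P$ of degree $n$ with simple zeros such that $|P-f|\le e^{-R^2}$ in
$D_{2R}$. The rational function $S=P'/(2P)$ has degree $n$.

Let $z$ belong to the set in the lemma. In the notation of (\ref{translate}) we
have $|f_z|\le e^2$ and $|P_z-f_z|\le e^{1-R^2}$ in $D_1$, while
$|f_z(0)|\ge e^{-1}$. By Cauchy's estimates, $|P_z|\ge1/(2e)$ in a disc of
absolute radius around $0$. Since
$$S(z+\zeta)-\bar z=\frac{P_z'(\zeta)}{2P_z(\zeta)},$$
there is an absolute $B\ge31$ such that $S$ is holomorphic with $|S'|\le B$ in
$D(z,1/B)$. The same identity gives $|S(z)-\bar z|\le s+O(e^{-R^2})\le2s$. We
can thus apply Theorem~\ref{rational} with $2s$ in place of $s$.
\end{proof}

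\begin{thm}
\label{main}
We have
$$2\sqrt\pi\le\liminf_{\beta\to\infty}\sqrt{\beta\log\beta}\,(1-\rho_\beta)
\le\limsup_{\beta\to\infty}\sqrt{\beta\log\beta}\,(1-\rho_\beta)<\infty.$$
\end{thm}
\begin{proof}
The first inequality is Theorem~\ref{stripes}. For the last one, let $\beta$ be
large, let $f\not\equiv0$ be entire, and put
$$I=\int_{D_T}\left(2e^{\beta U}-e^{2\beta U}\right),\qquad
M=\int_{D_T}e^{2\beta U}.$$
We may assume that $I\ge0$. Then $M\le2\int_{D_T}e^{\beta U}\le2\sqrt{\pi T^2M}$,
so that $M\le4\pi T^2$.

Let $m(z)$ be the mean of $e^{2\beta U}$ over $D(z,\beta^{-1/2})$. By
(\ref{translate}), the mean of the subharmonic function $|f_z|^{2\beta}$ over
$|\zeta|<\beta^{-1/2}$ is at most $e^2m(z)$. Hence
\begin{equation}
\label{submean}
e^{2\beta U(z)}\le e^2m(z).
\end{equation}
Put $R=\beta$, and call a point $z$ \emph{regular} if $D(z,5R)\subset D_{T-1}$
and $U\le1$ in $D(z,5R)$. If the first condition holds but the second fails,
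then by (\ref{submean}) the integral of $e^{2\beta U}$ over
$D(z,5R+1)\subset D_T$ is at least $\pi e^{2\beta-2}/\beta$. By Fubini's
theorem, the set $X$ of points in $D_T$ which are not regular satisfies
\begin{equation}
\label{irregular}
\area(X)\ll\beta T+\beta^3e^{-2\beta}T^2.
\end{equation}

Let $Y$ be the set of regular points with $U\ge-1$. For $z\in Y$ we have
$|f_z|\le e^2$ in $D_1$ and $|f_z(0)|\ge e^{-1}$, so $f_z$ has no zeros in
$|\zeta|<\beta^{-1/2}$. Let $h$ be a holomorphic branch of $f_z^\beta$ in this
disc. The mean of $|h|^2$ over the disc is at least
$|h(0)|^2+|h'(0)|^2/(2\beta)$, and $h'(0)/h(0)=2\beta\overline{p(z)}$. This
improves (\ref{submean}) to
$$e^{2\beta U(z)}\left(1+2\beta|p(z)|^2\right)\le e^2m(z)\qquad(z\in Y).$$
Integration gives $\int_Ye^{2\beta U}(1+\beta|p|^2)\le8M$. On $Y$ we now use
the inequality
$$2e^{\beta U}\le\frac{e^{2\beta U}(1+\beta|p|^2)}{16}
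+\frac{16}{1+\beta|p|^2}.$$
On $X$ we use $2e^{\beta U}\le e^{2\beta U}/2+2$, and on the rest of $D_T$ we
have $2e^{\beta U}\le2e^{-\beta}$. The terms containing $e^{2\beta U}$
contribute at most $M$ in total, so
\begin{equation}
\label{reduce}
I\le16\int_Y\frac{1}{1+\beta|p|^2}+2\area(X)+2\pi T^2e^{-\beta}.
\end{equation}

For $\beta^{-1/2}\le s\le2\beta^{-1/8}$ let $Y_s=\{z\in Y;\ |p(z)|\le s\}$. If
$D(a,R)$ meets $Y_s$, then $a\in D_T$ and $U\le1$ in $D(a,4R)$. By
Lemma~\ref{local},
$$\area(Y_s)=\frac{1}{\pi R^2}\int_\C\area\left(Y_s\cap D(a,R)\right)dA(a)
\ll\frac{sT^2}{\sqrt{\log\beta}}.$$
We apply this with $s=2^j\beta^{-1/2}$ and estimate the part of $Y$ where
$|p|>\beta^{-1/8}$ trivially. The result is
$$\int_Y\frac{1}{1+\beta|p|^2}\ll
\sum_{j\ge0}4^{-j}\frac{2^jT^2}{\sqrt{\beta\log\beta}}+\beta^{-3/4}T^2
\ll\frac{T^2}{\sqrt{\beta\log\beta}}.$$
Inserting this and (\ref{irregular}) into (\ref{reduce}), we obtain
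$I\ll T^2/\sqrt{\beta\log\beta}+\beta T$ uniformly in $f$. We divide by
$\pi T^2$ and let $T\to\infty$ in (\ref{gain}).
\end{proof}

\begin{remark*}
The constant in the upper bound comes from the compactness argument in
Lemma~\ref{rescale}, and we have not estimated it. We do not know whether
$\sqrt{\beta\log\beta}\,(1-\rho_\beta)$ has a limit, or whether the constant
$2\sqrt\pi$ can be improved.
\end{remark*}

\end{document}
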